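# Exact sign laws and phase structure of nonlinearly scalarized black holes in canonical and phantom scalar–Gauss–Bonnet theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we determine analytically the phase structure of static, nonlinearly scalarized black holes with a canonical ($\epsilon=+1$) or phantom ($\epsilon=-1$) scalar. We treat a general class of couplings $\zeta$ with nonincreasing $\phi\zeta''/\zeta'$, which contains the polynomial and exponential models studied numerically so far. At arbitrary backreaction, the entropy and mass jumps at every free-energy crossing have the sign of $\epsilon$. The same sign fixes the ordering of the lower branch relative to Schwarzschild, up to its turning points. For saturating couplings, the nodeless probe solutions form a single curve with exactly one turning point. At weak backreaction, this curve continues to exact black holes with exactly one temperature minimum, mass maximum, free-energy crossing and entropy crossing. These four states occur in that order for a canonical scalar. A phantom scalar exchanges the first two and also the last two.

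## 1 Introduction

A minimally coupled scalar cannot dress a static black hole under the usual assumptions [1], but a scalar coupled to the Gauss–Bonnet invariant can [2]. A coupling quadratic in the field produces hair through a tachyonic instability [3,4]. If the coupling starts at higher order, Schwarzschild has no such instability and the hair needs a finite amplitude. Doneva and Yazadjiev discovered this nonlinear scalarization for exponential couplings [5], and its radial stability was examined in Ref. [6]. Zou et al. obtained the polynomial solutions and observed that they approach the probe limit when the higher-order coefficient $\beta$ is large [7].

The thermodynamics of these solutions has been explored numerically. References [8,9] found a first-order transition in the canonical theory. Zhang et al. [10] then considered the phantom theory, for two couplings and a few values of $\beta$. They found that the phantom sign reverses the entropy and free-energy ordering of the lower branch, the order of the mass and temperature extrema, and the signs of the jumps at the crossing. A later numerical study showed that the phantom lower branch is radially unstable despite its low free energy [11]. These works do not establish whether the reversals hold for other couplings, or how many extrema and crossings there are. To our knowledge, the existence of the branches has not been proved either.

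In the present work, we prove these properties for an infinite class of couplings. The lower-branch ordering and the signs of the jumps are obtained without restricting the backreaction (Theorems 3 and 5). The probe branches are classified completely (Theorem 1). For large $\beta$, we construct the backreacted branches and count and order all their extrema and crossings on a range that contains the transition (Theorems 2, 4 and 6).

The Smarr formula that we use is known in the canonical theory [9,13]. Our use of it rests on the definite sign of its bulk term. For the probe equation we follow the bifurcation and test-function strategy of Korman, Li, Ouyang and Shi [14–16]. Their convex–concave hypothesis fails for the exponential coupling. We replace it by geometric concavity, which has been used for autonomous equations (see Ref. [17]). To handle the radial weight we apply a Legendre transformation, in the spirit of the convexity arguments of Ref. [18].

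Section 2 introduces the couplings and constructs the solutions. Section 3 treats the entropy, the heat capacity and the free energy. Section 4 discusses the results and their limits.

## 2 Nonlinear scalarization and existence of static solutions

### 2.1 Field equations and coupling functions

We use the Lagrangian of Ref. [10],
$$
\frac1{16\pi}\Big[R+\epsilon\big(-2\nabla_\mu\phi\nabla^\mu\phi+\lambda^2\zeta(\phi)\mathcal R_{\rm GB}^2\big)\Big],
\qquad \zeta(\phi)=\phi_0^{\ell}\,Z(\phi/\phi_0). \tag{1}
$$
Here $\phi_0>0$ is a field scale and $Z$ is smooth and even, with $Z(0)=0$. Let $\psi=\phi/\phi_0$ and $g=Z'$, and let $\psi_*\le\infty$ be the first positive zero of $g$. We assume throughout:

- **(C1)** $g=\psi^{\ell-1}(1+O(\psi^2))$ near zero, with $\ell\ge4$ even.
- **(C2)** $P(\psi)=\psi g'/g$ is nonincreasing on $(0,\psi_*)$.

We call the coupling *saturating* if $\psi_*<\infty$ or if $g/\psi\to0$ as $\psi\to\infty$. The models of Ref. [10] have $\ell=4$ and are listed below. The first two are saturating.

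| $\zeta$ | $\phi_0$ | $g$ | $P$ |
|---|---|---|---|
| $\phi^4/4-\beta_p\phi^8$ | $(8\beta_p)^{-1/4}$ | $\psi^3(1-\psi^4)$ | $3-4\psi^4/(1-\psi^4)$ |
| $(1-e^{-\beta_e\phi^4})/4\beta_e$ | $\beta_e^{-1/4}$ | $\psi^3e^{-\psi^4}$ | $3-4\psi^4$ |
| $\phi^4/4$ | arbitrary | $\psi^3$ | $3$ |

For the metric $ds^2=-A\,dt^2+dr^2/B+r^2d\Omega_2^2$, we write
$$
A=n^2B,\qquad h=\epsilon\lambda^2\zeta(\phi),\qquad \Lambda=1+2(1-3B)h_r/r .
$$
The $tt$, $rr$ and scalar equations then read
$$
\begin{aligned}
r\Lambda B_r&=1-B-\epsilon r^2B\phi_r^2-4B(1-B)h_{rr},\\
r\Lambda BA_r/A&=1-B+\epsilon r^2B\phi_r^2,\\
(nBr^2\phi_r)_r&=\lambda^2\zeta'\,\big[(1-B)\,nBA_r/A\big]_r .
\end{aligned}\tag{2}
$$
The angular equation follows from the Bianchi identity.

By a *scalarized black hole* we mean a solution with a regular nonextremal horizon at $r_H$, with $A,B>0$ outside it, and with $\phi\not\equiv0$ and $|\psi|<\psi_*$. At infinity we require $A,B=1-2M/r+O(r^{-2})$ and $\phi=Q_s/r+O(r^{-2})$, with the corresponding expansions of derivatives. The bound on $\psi$ is automatic for the exponential and pure quartic couplings. We set
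$$
x=\phi_H/\phi_0,\qquad \eta=\epsilon\phi_0^2,\qquad \mu=3\lambda^2\phi_0^{\ell-2}/r_H^2 .
$$
Thus large $\beta$ means small $|\eta|$.

### 2.2 Probe solutions

On the Schwarzschild background, let $z=r_H/r$ and $\tau=-\ln(1-z)$. With primes on functions of $\tau$ denoting $d/d\tau$, the scalar equation becomes
$$
\psi''+\mu K g(\psi)=0,\qquad K=e^{-\tau}(1-e^{-\tau})^2,\qquad \psi(0)=0,\quad \psi(\infty)=x. \tag{3}
$$
Solutions with $0<\psi<\psi_*$ are increasing and concave in $\tau$, and smooth in $z\in[0,1]$. We define
$$
\Phi=\mu Kg(\psi),\qquad \mathcal Z=\int_0^\infty KZ(\psi)\,d\tau,\qquad \mathcal E=\frac12\int_0^\infty\psi'^2d\tau-\mu\mathcal Z .
$$

**Theorem 1.** *For each $x\in(0,\psi_*)$, problem (3) has a positive solution for exactly one value $\mu(x)$, which depends smoothly on $x$. If the coupling is saturating, then:*

*(a) $\mu\to\infty$ at both ends of $(0,\psi_*)$, and $\mu$ has exactly one critical point $x_c$. At this point $\mu_{xx}>0$ and $\partial_x\psi>0$ for $\tau>0$.*

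*(b) $\mathcal E$ has exactly one zero $x_0$. This zero is simple, $x_0>x_c$, and $\mathcal E>0$ for $x<x_0$.*

In particular, there are exactly two positive probe solutions below a critical horizon radius, one at that radius and none above it.

*Proof.* We introduce the logarithmic variables
$$
\sigma=\ln\tau,\quad v=\ln\psi,\quad \theta=v_\sigma\in(0,1),\quad \chi=-\theta_\sigma,\quad k(\sigma)=\ln(\tau^2K),\quad G(v)=\ln(g/\psi).
$$
Equation (3) is equivalent to
$$
q\equiv\tau^2\Phi/\psi=\chi+\theta(1-\theta)=\mu e^{k+G}. \tag{4}
$$
We also put $D=q_\sigma/q=k_\sigma+\theta G_v$. From (C2) and $k_\sigma=2-\tau+2\tau/(e^\tau-1)$, we have
$$
G_v=P-1,\qquad G_{vv}\le0,\qquad k_{\sigma\sigma}<0,\qquad k_{\sigma\sigma}-k_\sigma=-2+\tau^2(\ln K)''<0. \tag{5}
$$

*Step 1: $\chi>0$.* The function
$$
Y=\chi\psi^2/\tau=\tau\psi'^2-\psi\psi'+\tau\Phi\psi
$$
tends to zero at both ends and obeys $Y'=\Phi\psi D$. If $Y\le0$ somewhere, it has an interior minimum at which $\chi\le0$, $D=0$ and $D_\sigma\ge0$. Since $q>0$, the number $a=-\chi/\theta$ lies in $[0,1)$. Using $G_v=-k_\sigma/\theta$ at this point, we obtain
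$$
D_\sigma=k_{\sigma\sigma}+\theta^2G_{vv}-\chi G_v\le(1-a)k_{\sigma\sigma}+a(k_{\sigma\sigma}-k_\sigma)<0 .
$$
This is a contradiction, so $\theta$ decreases strictly from $1$ to $0$.

*Step 2: the linearized equation.* Let $L=\partial_\tau^2+\mu Kg'(\psi)$. Direct calculation gives
$$
L\psi=\Phi(P-1),\qquad L(\tau\psi')=-\Phi k_\sigma. \tag{6}
$$
Let $Lw_0=0$ with $w_0(0)=0$ and $w_0'(0)=1$. This function grows at most linearly. We use the identity $\int w_0L\xi\,d\tau=[w_0\xi'-w_0'\xi]$.

As $D$ runs from $\ell+2$ to $-\infty$, it vanishes at some $\tau_0$. Put $\theta_0=\theta(\tau_0)$ and $\xi=\psi(\theta_0-\theta)$. Then
$$
L\xi=\Phi\,[k_\sigma+\theta_0(P-1)],
$$
and the bracket decreases strictly through zero at $\tau_0$. Hence $\xi<0<L\xi$ for $\tau<\tau_0$, and $L\xi<0<\xi$ for $\tau>\tau_0$.

Suppose that a nodal interval of $w_0$ lies in $[0,\tau_0]$ or in $[\tau_0,\infty)$. The two sides of the identity then have incompatible signs. This also applies to an infinite interval if $w_0$ is bounded. Therefore $w_0$ has at most one positive zero, and it has none if it is bounded.

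We next show that
$$
\int_0^\infty\Phi w_0\,d\tau>0. \tag{7}
$$
Only the case in which $w_0$ has a zero $\tau_1>0$ needs an argument. Taking $\xi=\tau\psi'$ on $(0,\tau_1)$ gives $\int_0^{\tau_1}\Phi k_\sigma w_0<0$, so $k_\sigma(\tau_1)<0$. The same choice on $(0,\infty)$ gives $\int\Phi k_\sigma w_0=0$. Consequently,
$$
-k_\sigma(\tau_1)\int\Phi w_0=\int\Phi w_0\,[k_\sigma-k_\sigma(\tau_1)]>0,
$$
which proves (7).

*Step 3: existence and uniqueness of $\mu(x)$.* We shoot from the horizon by solving the Volterra equation
$$
\psi(\tau)=x-\mu\int_\tau^\infty(\tilde\tau-\tau)Kg(\psi)\,d\tilde\tau ,
$$
with $g$ cut off outside a neighborhood of $[0,x]$. Let $b=\sup_{(0,x]}g/\psi$. As long as $\psi$ stays positive,
$$
x-\psi(\tau)\le b\mu x\,e^{-\tau}.
$$
For $b\mu<1$, therefore, $\psi>0$ on $[0,\infty)$. More generally, if $\psi>0$ on $(0,\infty)$, then $\psi\ge x/2$ at $\tau_2=2+\ln(1+2b\mu)$. Concavity gives
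$$
\psi\ge x/(2\tau_2)\quad\text{on }[1,2]. \tag{8}
$$
This implies $x\ge\int\tau\Phi\ge{\rm const}\cdot\mu(\ln\mu)^{1-\ell}$, which fails for large $\mu$.

The values of $\mu$ for which $\psi>0$ on $[0,\infty)$ thus form a nonempty open set. So do the values for which $\psi$ has a zero in $(0,\infty)$. The remaining values are precisely those that give positive solutions of (3). At each of them, $L(\mu\partial_\mu\psi)=-\Phi$ and Eq. (7) yield
$$
\mu\,\partial_\mu\psi(0)=-\int\Phi w_0<0. \tag{9}
$$
Every such value therefore has the first set immediately below it and the second immediately above. There is exactly one, and it is smooth in $x$ by Eq. (9).

As $x\to0$, the bound $b\mu\ge1$ forces $\mu\to\infty$. For a saturating coupling, $\mu\to\infty$ also as $x\to\psi_*$. If $\psi_*=\infty$, this follows from $x\le\mu\max_{[0,x]}g$. If $\psi_*<\infty$, a bounded sequence of $\mu$ would give $\psi\to\psi_*$ uniformly, contradicting $\psi(0)=0$.

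*Step 4: every critical point of $\mu$ is a nondegenerate minimum.* Where $\mu_x=0$, the function $w=\partial_x\psi$ solves $Lw=0$ with $w(0)=0$ and $w(\infty)=1$. It is positive by Step 2.

By Step 1, the Legendre transform $V(\theta,x)=v-\theta\sigma$ is defined on $0<\theta<1$. It satisfies $V_\theta=-\sigma$ and $V_{\theta\theta}=1/\chi$, and Eq. (4) becomes
$$
H(V_{\theta\theta})-k(-V_\theta)-G(V-\theta V_\theta)=\ln\mu,\qquad H(u)=\ln\big[u^{-1}+\theta(1-\theta)\big]. \tag{10}
$$
The function $H$ is convex for $u>0$, so the left side is convex in $V$. Using $\partial_\theta=-\chi^{-1}\partial_\sigma$ and $\chi_\sigma=qD+(1-2\theta)\chi$, we find that its linearization acts on a function $f$ as
$$
-\frac{\chi^2}{q}f_{\theta\theta}+Df_\theta-G_vf=-\frac{f_{\sigma\sigma}+(2\theta-1)f_\sigma+qG_vf}{q}=-\frac{L(\psi f)}{\Phi}.
$$
Differentiating Eq. (10) twice in $x$ at fixed $\theta$ gives
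$$
\begin{gathered}
(\ln\mu)_{xx}=\mathcal Q-L(\psi V_{xx})/\Phi,\\
\mathcal Q=H_{uu}V_{x\theta\theta}^2-k_{\sigma\sigma}V_{x\theta}^2-G_{vv}(V_x-\theta V_{x\theta})^2\ge0 .
\end{gathered}\tag{11}
$$

We multiply Eq. (11) by $\Phi w$ and integrate. To check the boundary terms, put $\omega=w/\psi$, so that
$$
\psi V_{xx}=\psi_{xx}-w^2/\psi+\psi\,\omega_\sigma^2/\chi .
$$
As $\tau\to0$, we have $\chi\asymp\tau^{\ell+2}$ and $\omega_\sigma=O(\tau^{\ell+2})$. As $\tau\to\infty$, we have $\chi\asymp\tau^2e^{-\tau}$ and $\omega_\sigma=O(\tau e^{-\tau})$. These expansions can be differentiated because $\psi$ is smooth in $(z,x)$. Thus $\psi V_{xx}$ vanishes at $\tau=0$ with bounded derivative, and it is bounded at infinity with vanishing derivative. The function $w$ has the same properties. All boundary terms drop out, leaving
$$
(\ln\mu)_{xx}\int\Phi w\,d\tau=\int\Phi w\,\mathcal Q\,d\tau .
$$
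If $\mathcal Q\equiv0$, then $V_{x\theta}=-\omega_\sigma/\chi\equiv0$ and $w\propto\psi$. This contradicts Eq. (6), since $P(0)=\ell-1>1$. Hence $\mu_{xx}>0$ at every critical point. Together with Step 3, this proves (a).

*Step 5: the zero of $\mathcal E$.* The rescaled field $y=\psi/x$ solves (3) with $\mu$ and $Z$ replaced by
$$
\nu=\mu x^{\ell-2},\qquad \hat Z(y)=x^{-\ell}Z(xy).
$$
At $x=0$ this is the pure power problem, to which Steps 1–3 apply. So $y$ and $\nu>0$ extend smoothly to $x=0$, and $\mathcal E=O(x^2)$.

Since (3) is the Euler–Lagrange equation of $\mathcal E$, we have $\mathcal E_x=-\mu_x\mathcal Z$. Thus $\mathcal E$ increases up to $x_c$ and decreases afterwards. For a saturating coupling $b$ is bounded, and Eq. (8) gives $\mathcal Z\ge{\rm const}\cdot(\ln\mu)^{-\ell}$ as $x\to\psi_*$. Therefore $\mathcal E\to-\infty$, which proves (b). ∎

### 2.3 Backreacted black hole solutions

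We now use units $r_H=1$ and put
$$
\phi=\phi_Hy(z),\qquad B=1-zm(z),\qquad \gamma=\epsilon\phi_H^2=\eta x^2 .
$$
Then $h=\gamma\nu\hat Z(y)/3$ and $\Lambda=1-2(1-3B)z^3h_z$. Equations (2) are equivalent to
$$
m_z=-\gamma By_z^2-4zmB(z^2h_z)_z+2(1-3B)z^2(zm)_zh_z, \tag{12}
$$
$$
n_z/n=-z\big[\gamma y_z^2+2zm(z^2h_z)_z\big]/\Lambda, \tag{13}
$$
$$
(nBy_z)_z+\tfrac{\nu}{3}\hat Z'(y)\,(z^3mnE)_z=0,\qquad E=(m+\gamma zBy_z^2)/\Lambda . \tag{14}
$$
The boundary conditions are $y(1)=m(1)=n(0)=1$ and $y(0)=0$.

**Theorem 2.** *For every $X<\psi_*$ there is a $\gamma_0>0$ such that the probe solutions continue to a locally unique family of solutions of (12)–(14), smooth in $(x,\gamma)\in[0,X]\times[-\gamma_0,\gamma_0]$. Its members with $x>0$ and $\gamma\ne0$ are nodeless scalarized black holes.*

*Proof.* Divide Eq. (14) by $n$ and eliminate $n_z/n$ with Eq. (13). In $(nE)_z/(nE)$, the terms containing $h_{zz}$ combine to
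$$
2z^3\big[(1-3B)-(1-B)\big]h_{zz}/\Lambda=-4Bz^3h_{zz}/\Lambda .
$$
Every other occurrence of $y_{zz}$ in Eqs. (12) and (14) carries an explicit factor $B$. These equations therefore contain $y_{zz}$ only through $By_{zz}$.

Take $f=((1-z)y_z)_z$ and $j=m_z$ as unknowns in $C^2[0,1]$. The averaging operator $(\mathcal Af)(z)=\int_0^1f(1-a+az)\,da$ is bounded on this space, and
$$
y_z=-\mathcal Af,\qquad (1-z)y_{zz}=f+y_z,\qquad B=(1-z)(1+z\mathcal Aj).
$$
Equations (12) and (14), together with $y(0)=0$, are thus the zeros of a smooth map of $(f,j,\nu)$ into $C^2\times C^2\times\mathbb R$. The map depends smoothly on $(x,\gamma)$.

At $\gamma=0$, the equations reduce to $j=0$ and the probe problem, and the linearization is block triangular. Its $j$ block is the identity. Its $(f,\nu)$ block differs from the identity by a compact operator and is injective by Eq. (9). The linearization is therefore invertible. The implicit function theorem and compactness of $[0,X]$ give the family, and Eq. (13) determines $n>0$.

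The inequalities $y_z>0$ and $1+z\mathcal Aj>0$ hold on $[0,1]$ at $\gamma=0$, and persist for small $|\gamma|$. Finally, Eq. (13) gives $n=1+O(z^2)$, so the metric has the required asymptotics. ∎

Because $|\gamma|=\phi_H^2$, the part of this family near $x=0$ exists for every $\phi_0$. We call any smooth continuation of this part the *lower branch*. If $\phi_0^2\le\gamma_0/X^2$, the whole range $0<x\le X$ is covered.

## 3 Thermodynamics and phase diagram

### 3.1 First law, Smarr formula and the lower branch

The temperature is $T=\kappa/2\pi$, and the Wald entropy [12] is $S=\pi(r_H^2+4h_H)$. As in Ref. [10], we compare with Schwarzschild through
$$
\delta S=S-4\pi M^2,\quad \delta F=M-TS-\frac1{16\pi T},\quad t_H=8\pi MT,\quad s_H=\frac{S}{4\pi M^2}.
$$

Let a dot denote the derivative with respect to the proper distance $\rho$ from the horizon. Put $N=\sqrt A$ and $J=\dot N(1-\dot r^2)$. The field equations are the Euler–Lagrange equations of
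$$
\mathcal L=2N(1+\dot r^2)+4r\dot r\dot N-2\epsilon Nr^2\dot\phi^2+8\dot hJ,
$$
together with the vanishing of its Hamiltonian. The momenta are
$$
\begin{gathered}
p_r=4N\dot r+4r\dot N-16\dot h\dot N\dot r,\qquad p_N=4r\dot r+8\dot h(1-\dot r^2),\\
p_\phi=-4\epsilon Nr^2\dot\phi+8\epsilon\lambda^2\zeta'J .
\end{gathered}
$$
Since $\mathcal L$ is linear in $(N,\dot N)$, it equals $(Np_N)^{\cdot}$ on shell. For a variation $d$ within a family of solutions, the combination $p_r\,dr+p_\phi\,d\phi-N\,dp_N$ is then independent of $\rho$. It equals $4T\,dS$ at the horizon and $4\,dM$ at infinity. This gives the first law $dM=T\,dS$.

The field equations and the Hamiltonian constraint also give
$$
(rp_r-Np_N)^{\cdot}=-16\dot hJ .
$$
The bracket equals $4\kappa r_H^2$ at the horizon and $4M$ at infinity, while $J(0)=\kappa$. Integration yields $M-2TS=4\int h\dot J\,d\rho$. Inserting the scalar equation $(Nr^2\dot\phi)^{\cdot}=2\lambda^2\zeta'\dot J$ and integrating by parts, we arrive at
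$$
2TS-M=\epsilon W,\qquad W=2\int_0^\infty\Big(\frac{\zeta}{\zeta'}\Big)'Nr^2\dot\phi^2\,d\rho . \tag{15}
$$
For $\epsilon=+1$, this is Eq. (19) of Ref. [9] after an integration by parts.

Condition (C2) fixes the sign of $W$. For $\phi>0$,
$$
\frac{\zeta}{\zeta'}=\phi\int_0^1\frac{g(a\psi)}{g(\psi)}\,da=\phi\int_0^1\exp\Big(-\int_a^1P(u\psi)\frac{du}{u}\Big)da .
$$
The factor multiplying $\phi$ is nondecreasing and tends to $1/\ell$ at zero. As $\zeta$ is even, $(\zeta/\zeta')'\ge1/\ell$ on the whole range. Therefore
$$
W\ge\frac2\ell\int_0^\infty Nr^2\dot\phi^2\,d\rho>0 \tag{16}
$$
for every scalarized black hole, including those with nodes.

Combining Eq. (15) with the first law gives three exact relations along any family:
$$
ds_H=-\frac{\epsilon W}{4\pi TM^3}\,dM,\qquad d(T\delta F)=-\epsilon W\,dT,\qquad dM+2S\,dT=\epsilon\,dW . \tag{17}
$$

**Theorem 3.** *Let $\phi_0$ be arbitrary. On the lower branch, $\epsilon\,\delta S<0$ and $\epsilon(t_H-1)>0$ up to and including the first stationary point of $M$. Likewise, $\epsilon\,\delta F>0$ up to and including the first stationary point of $T$.*

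*Proof.* By Theorem 2, $r_H$ behaves as $x^{\ell/2-1}$ for $x\to0$. The mass initially increases from zero, the temperature decreases, and $t_H,s_H\to1$. Hence
$$
16\pi T\delta F=2t_H-t_H^2s_H-1\to0 .
$$
Integrating the first two relations in (17) and using $W>0$ gives the signs of $\delta S$ and $\delta F$. Equation (15) can be written as $t_Hs_H=1+\epsilon W/M$, which then gives the sign of $t_H-1$. ∎

### 3.2 Heat capacity and turning points

For Theorems 4 and 6, we take a saturating coupling and fix any $X\in(x_0,\psi_*)$. We consider the family of Theorem 2 on $0<x\le X$. In the formulas below, $\mu$, $\mathcal Z$, $\mathcal E$, $\Phi$ and $w$ refer to the probe solution.

**Theorem 4.** *For sufficiently small $\phi_0$, the mass has exactly one stationary point, a maximum $x_M$. The temperature has exactly one, a minimum $x_T$. Both equal $x_c+O(\eta)$, and*
$$
x_M-x_T=\epsilon\phi_0^2\,\frac{8\mu}{\mu_{xx}}\int_0^\infty\Phi w\,d\tau\,\bigg|_{x_c}+O(\phi_0^4), \tag{18}
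$$
*where the coefficient of $\epsilon\phi_0^2$ is positive. The heat capacity $C=dM/dT$ is positive precisely between $x_T$ and $x_M$.*

*Proof.* We have $2M=r_Hm(0)$ and $4\pi r_HT=n(1)(1+m_z(1))$. The dimensionless factors, and also $\nu$, are smooth in $(x,\eta)$. It follows that, in $C^1[0,X]$,
$$
x\,\partial_x\ln M=c+O(\eta),\qquad x\,\partial_x\ln T=-c+O(\eta),\qquad c=-\frac{x\mu_x}{2\mu}. \tag{19}
$$
The function $c$ is smooth on $[0,X]$, with $c(0)=\ell/2-1>0$. By Theorem 1, it has a single zero $x_c$, which is simple. The same is therefore true of both left sides for small $|\eta|$.

Next, $J=z^3mnE/(2r_H)$, so $\epsilon W=4\int_0^1hJ_z\,dz$ becomes
$$
\epsilon W=2\eta\,r_H\,\mu\mathcal Z\,[1+O(\eta)], \tag{20}
$$
with an error that is smooth in $x$. At $x_T$, the third relation in (17) gives
$$
M_x=\epsilon W_x=2\eta r_H\Big[\int\Phi w\,d\tau+O(\eta)\Big],
$$
because $\mu_x=0$ and $\mu\mathcal Z_x=\int\Phi w$ at $x_c$. Between $x_T$ and $x_M$, we have $M_{xx}=-\tfrac14r_H[\mu_{xx}/\mu+O(\eta)]$. These two formulas give Eq. (18). Its coefficient is positive by Theorem 1(a).

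Finally, $M_x>0$ exactly for $x<x_M$, and $T_x>0$ exactly for $x>x_T$. The two derivatives have the same sign only between the extrema. ∎

### 3.3 Free energy and crossings

At a solution with $\delta F=0$, let $\Delta M$ and $\Delta S$ denote the differences from the Schwarzschild black hole of the same temperature. Its mass is $M_{\rm S}=1/(8\pi T)$.

**Theorem 5.** *Let $\phi_0$ be arbitrary. Every scalarized black hole with $\delta F=0$ satisfies*
$$
\Delta M=T\Delta S=\epsilon W,\qquad \delta S=-4\pi W^2<0 . \tag{21}
$$
*The jumps are thus positive in the canonical theory and negative in the phantom theory. Along any family, $\epsilon\,\delta F$ changes from positive to negative as $T$ increases through a crossing. Two crossings are always separated by a turning point of $T$.*

*Proof.* The condition $\delta F=0$ reads $M-TS=M_{\rm S}/2$. By Eq. (15), $M_{\rm S}=M-\epsilon W$. Equality of the free energies gives $\Delta M=T\Delta S$. It also gives $S=8\pi MM_{\rm S}-4\pi M_{\rm S}^2$, so that $\delta S=-4\pi(\Delta M)^2$. The remaining statements follow from $d(T\delta F)=-\epsilon W\,dT$. ∎

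**Theorem 6.** *For sufficiently small $\phi_0$, $\delta F$ has exactly one zero $x_F$ in $(0,X]$, and $\delta S$ has exactly one zero $x_S$. Both equal $x_0+O(\eta)$. One has $\epsilon\,\delta F>0$ exactly for $x<x_F$, and $\epsilon\,\delta S<0$ exactly for $x<x_S$. The four distinguished states are ordered as*
$$
\boxed{\;\begin{aligned}x_T<x_M<x_F<x_S&\qquad(\epsilon=+1),\\ x_M<x_T<x_S<x_F&\qquad(\epsilon=-1).\end{aligned}\;} \tag{22}
$$
*The entropy jump is*
$$
\Delta S=24\pi\epsilon\lambda^2\phi_0^{\ell}\,\mathcal Z(x_0)\,[1+O(\phi_0^2)]. \tag{23}
$$

*Proof.* Insert Eqs. (19) and (20) into (17) and integrate from $x=0$. Since $\mu\mathcal Z=O(x^2)$, the errors are integrable. With $\mathcal E_x=-\mu_x\mathcal Z$, we find
$$
16\pi T\delta F=4\eta\,[\mathcal E+O(\eta)],\qquad 1-s_H=4\eta\,[\mathcal E+O(\eta)]. \tag{24}
$$
By Eq. (17) and Theorem 4, $\epsilon T\delta F$ increases strictly from zero until $x_T$ and decreases strictly afterwards. It is negative at $X$ because $\mathcal E(X)<0$. It therefore has exactly one zero. The same argument applies to $\epsilon(1-s_H)$, with $x_M$ in place of $x_T$.

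By Eq. (24) and Theorem 1(b), both zeros equal $x_0+O(\eta)$. Since $x_0>x_c$, they lie beyond both extrema. Theorem 5 gives $\delta S(x_F)<0$. This means $x_F<x_S$ for $\epsilon=+1$ and $x_F>x_S$ for $\epsilon=-1$. The order of the extrema follows from Eq. (18). Equation (23) follows from Eqs. (20) and (21) with $4\pi r_HT=1+O(\eta)$. ∎

The numerical values published in Ref. [10] are consistent with these results. For $\beta_p=125$, they obey both orderings in (22). For the exponential coupling, Eqs. (18) and (23) predict that the two combinations below tend to positive constants, independent of $\epsilon$, as $\beta_e\to\infty$. The entries are rescalings of the tables of Ref. [10].

| $(\epsilon,\beta_e)$ | $(+1,1000)$ | $(-1,1000)$ | $(-1,100)$ | $(-1,25)$ |
|---|---|---|---|---|
| $\epsilon\sqrt{\beta_e}\,(x_M-x_T)$ | 0.36 | 0.41 | 0.45 | 0.49 |
| $\epsilon\beta_e\Delta S/\lambda^2$ | 2.892 | 2.908 | 2.916 | 2.915 |

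## 4 Discussion and conclusions

We have shown that the reversals observed in Ref. [10] hold for all couplings that satisfy (C1) and (C2). The lower-branch ordering, the direction of every crossing and the signs of the jumps follow from the positivity of $W$, at any strength of backreaction. In particular, the latent heat never vanishes, and an entropy crossing never coincides with a free-energy crossing. For saturating couplings, we have classified the positive probe solutions and constructed their backreacted counterparts at large $\beta$. These have exactly one interval of positive heat capacity and exactly one transition in the range considered, ordered as in Eq. (22).

Thermodynamic preference should not be read as dynamical stability. Applying the identity of Step 2 to $\partial_x\psi$ gives
$$
w_0'(\infty)=\frac{\mu_x}{\mu}\int\Phi w_0\,d\tau .
$$
Thus $w_0$ has one positive zero for $x<x_c$ and none for $x\ge x_c$. By Sturm's oscillation theorem, the probe solutions have exactly one growing radial mode before the turning point and none after it, for either sign of $\epsilon$. This is the pattern found numerically with backreaction in Refs. [6,11].

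Theorems 4 and 6 have two limitations. First, the required size of $\beta$ is not explicit. The count and order of the extrema at the particular values used in Ref. [10] therefore still rest on numerical evidence. Some restriction is unavoidable in the canonical theory, where the branches are found to disconnect at small $\beta$ [6,7]. Second, although $X$ may be arbitrarily close to $\psi_*$, the bound on $\phi_0$ depends on $X$. The small-mass end of the primary branch, where negative phantom entropies occur [10], is not constructed here. Theorem 5 and Eqs. (15)–(17) apply in both of these regimes.
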